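\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\newcommand{\A}{\mathbb{A}}

\begin{document}

\begin{abstract}
We give a short proof that the Milnor--Chow homomorphism
$\rho:K^M_n(A)\to CH^n(A,n)$ is onto when $A$ is an essentially smooth
semi--local algebra over a field and has infinite residue fields.
The statement is deduced from the case of fields by one Noether normalization
and one specialization from a configuration space of points on a torus.
The proof needs no smoothing of cycles, no norms or tame symbols in
Milnor $K$--theory, and no form of the Gersten conjecture.
\end{abstract}

\title{Milnor--Chow surjectivity by specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

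\maketitle

\section*{Introduction}

Sending a tuple of units of an essentially smooth algebra $A$ to its graph defines the homomorphism
$$
\rho:K^M_n(A)\longrightarrow CH^n(A,n).
$$
Its surjectivity for semi--local algebras over an infinite field is due to
Gabber (unpublished) and to Elbaz-Vincent and M\"uller-Stach \cite{EM}.
Kerz and M\"uller-Stach \cite{KM} gave a shorter proof, in three steps.
They first move a cycle until its components, and their successive coordinate
projections, are finite over $A$ and essentially smooth. They then control the
Bass--Tate norms along the resulting towers of rings, by means of auxiliary groups
$K^t_n(A)$ and tame symbols on them. Finally they use Bloch's theorem that
$CH^n(A,n)$ injects into the corresponding group of the quotient field.
The first step, which also occurs in \cite{EM}, is delicate: a detailed proof over
infinite perfect fields comes out of the long paper of Krishna and Park
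\cite[Theorem 1.2]{KP}. Another route goes through the Gersten complex for Milnor
$K$--theory, using a co-Cartesian square, a Milnor--Bass--Tate sequence for rings and
Gabber's presentation theorem; see Kerz \cite{Ke} and L\"uders \cite{Lu}.

The proof given here uses none of these results. Call a class \emph{symbolic} if it is
an integral combination of graphs of tuples of units. By the case of fields, every
class on a smooth variety is symbolic on a dense open set. We use this fact twice.
Applied to the universal family of $r$ points on a torus, it shows that finite \'etale
push--forward preserves symbolic classes over semi--local rings (Section 2).
Applied to the given class, and combined with a general projection to affine space,
it expresses that class as a constant minus such a push--forward (Section 3).
This proves the main theorem of \cite{KM} in its full generality:

\begin{theo}\label{main}
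Let $k$ be any field and $A$ an essentially smooth semi--local $k$--algebra all of whose
residue fields are infinite. For every $n\ge1$ the map
$\rho:K^M_n(A)\to CH^n(A,n)$ is surjective.
\end{theo}

As in \cite{KM}, essentially smooth means a localization of a smooth affine
$k$--algebra. The applications made there, to the Gersten complex at the generic point
and to symbols in \'etale cohomology, use only the statement of the theorem, and we do
not repeat them. What we need about higher Chow groups is listed in Section 1.
Beyond the formal properties of cycles and the existence of $\rho$, it consists of
homotopy invariance and the surjectivity of $\rho$ for fields.

Several ideas below are borrowed. Projecting to affine space and studying the residual
part is the method of Chow's moving lemma \cite{Ro}; Lemma \ref{projection} is a
statement of a standard kind, compare \cite[Theorem 1.4]{KP}. Pulling the projection
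back to $\Spec A$ to obtain a section is Quillen's trick \cite[\S7]{Q}, which is
combined with transfers in purity theorems such as \cite{OP}. Factoring a unit into
units in general position is Gabber's device \cite[Sublemma 2.7]{KM}. Arguing from a
universal \'etale algebra is familiar from Serre's use of versal torsors \cite{GMS}.
What we have not found in the literature is the use of the field case on the universal
family in place of a theory of norms, and the observation that one projection then
finishes the proof without any smoothing of cycles. We have not seen Gabber's
unpublished argument.

\section{Cycles and the map $\rho$}

\subsection{Higher Chow groups}

In this section $X$ and $X'$ denote smooth quasi--projective $k$--schemes or spectra of
essentially smooth $k$--algebras. Put $\square^m=(\mathbb{P}^1\setminus\{1\})^m$.
Its faces are obtained by setting some coordinates equal to $0$ or $\infty$; we count
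$\square^m$ itself as a face. A cycle of codimension $n$ on $X\times\square^m$ is
admissible if its support meets $X\times\Phi$ in codimension at least $n$ for every face
$\Phi$. Let $Z^n(X,m)$ be the group of admissible cycles modulo the degenerate ones,
which are the sums of pull--backs along coordinate projections
$\square^m\to\square^{m-1}$. The signed sum $\partial$ of the restrictions to the faces
of codimension one makes $Z^n(X,\cdot)$ a complex, with homology groups $CH^n(X,m)$.
We use four standard facts.

\begin{enumerate}
\item[(a)] There are pull--backs for flat maps and push--forwards for finite flat maps.
If $p$ is finite flat, $h$ is flat with the same target, and $p',h'$ are their base
changes, then $h^*p_*=p'_*h'^*$. This holds already for cycles
\cite[Proposition 1.7]{F}, \cite[\S1]{B}.

\item[(b)] For a multiplicative set $M$ in a smooth $k$--algebra $R$, spreading out
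cycles gives $Z^n(M^{-1}R,\cdot)=\varinjlim_{s\in M}Z^n(R_s,\cdot)$. The same then holds for
homology.

\item[(c)] Let $h:X'\to X$ be any morphism and $z$ an ordinary cycle of codimension $n$
on $X$, with support $|z|$. If $h^{-1}|z|$ has codimension at least $n$, the Tor
formula defines a cycle $h^*z$ supported on it. If this condition holds both for $h$ and for a
composite $hh'$, then $(hh')^*z=h'^*h^*z$ \cite[V.C.7]{S}, \cite[Chapter 8]{F}.
Restriction to a face is a special case of this pull--back.

\item[(d)] The pull--back $CH^n(k,m)\to CH^n(\A^d_k,m)$ is an isomorphism
\cite[Theorem 2.1]{B}; see \cite[\S4]{L} for the cubical complex.
\end{enumerate}

\subsection{Symbolic classes}

Fix $n\ge1$ and let $T=\mathbb{G}_{\mathrm m}^n\subset(\mathbb{P}^1)^n$. An $n$--tuple
of units on $X$ is a morphism $f:X\to T$. The intersection $\Gamma_f$ of its graph with
$X\times\square^n$ meets no proper face, so it has a class $[f]\in CH^n(X,n)$. The
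symbolic classes are the integral combinations of the $[f]$. They are preserved by flat
pull--back, because $h^*\Gamma_f=\Gamma_{fh}$.

Let $A$ be as in Theorem \ref{main}. The group $K^M_n(A)$ is the degree $n$ part of the
tensor algebra of $A^\times$ modulo the elements $a\otimes(1-a)$ and $a\otimes(-a)$ with
unit entries, and $\rho$ is the homomorphism $\{f_1,\dots,f_n\}\mapsto[f]$; see \cite{EM}
and \cite[\S1.3]{KM}. Of the relations which make $\rho$ well defined we only need that
$[f]$ is multilinear in $f_1,\dots,f_n$. The theorem asserts that every class in
$CH^n(A,n)$ is symbolic.

\begin{theo}[Nesterenko--Suslin \cite{NS}, Totaro \cite{T}]\label{fields}
If $F$ is a field, every class in $CH^n(F,n)$ is symbolic.
\end{theo}

Applying this to a function field and using (b), we get:

\begin{coro}\label{generic}
If $X$ is a smooth irreducible variety, every class in $CH^n(X,n)$ becomes symbolic on
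some dense open subset of $X$.
\end{coro}

\section{Push--forward of symbols in general position}

The goal of this section is Proposition \ref{transfer}. Throughout, $k$ is infinite,
$A$ is an essentially smooth semi--local $k$--algebra which is a domain, and $S=\Spec A$.
Fix a sufficiently large algebraically closed field $L\supset k$ and a finite set
$\Sigma\subset S(L)$ consisting of one geometric point over each closed point of $S$.

Two remarks will be used repeatedly. An open subset of an affine scheme which contains
all closed points is the whole scheme. A finite--dimensional $k$--vector space $V$ is
Zariski dense in $V_L=V\otimes_kL$, so any finite number of nonempty open conditions on
$V_L$ can be met by an element of $V$.

Let $q:D=\Spec B\to S$ be finite \'etale of degree $r\ge1$. Then $B$ is again
essentially smooth and semi--local. For each $x\in\Sigma$ number the points
$y_1,\dots,y_r\in D(L)$ above $x$, and for $b\in B^n$ put
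$$
\ev_x(b)=(b(y_1),\dots,b(y_r))\in(L^n)^r .
$$

\subsection{The universal family}

The symmetric group acts freely on the dense open subset of $T^r$ formed by the
$r$--tuples of distinct points. The quotient $C$ is a smooth irreducible variety. The
union of the $r$ tautological sections descends to a closed subscheme
$E\subset C\times T$, finite \'etale of degree $r$ over $C$. Every closed subscheme of
$S\times T$ which is finite \'etale of degree $r$ over $S$ is the inverse image of $E$
under a morphism $S\to C$. Indeed, \'etale locally it is a union of $r$ disjoint
sections, and the map to $C$ which these define does not depend on their order.

\begin{lem}\label{universal}
There is a dense open subset $G\subset T^r$ such that $q_*[b]$ is symbolic for every
$b\in(B^\times)^n$ which satisfies $\ev_x(b)\in G(L)$ for all $x\in\Sigma$.
\end{lem}

\begin{proof}
The cycle $Z=E\cap(C\times\square^n)$ meets no proper face, so it has a class in
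$CH^n(C,n)$. By Corollary \ref{generic} there is a dense open $W\subset C$ over which
\begin{equation}\label{relation}
Z=\sum_i m_i\Gamma_{f_i}+\partial\Theta ,
\end{equation}
with $m_i\in\mathbb{Z}$, $f_i:W\to T$, and $\Theta$ an admissible cycle on
$W\times\square^{n+1}$. Degenerate cycles of codimension $n$ in $W\times\square^n$ do
not dominate $W$, so after shrinking $W$ this is an equality of cycles. For each face
$\Phi$ of $\square^{n+1}$, the support of $\Theta$ meets the generic fibre of
$W\times\Phi\to W$ in codimension at least $n$. Shrink $W$ again so that the same holds
in every fibre. Let $G$ be the inverse image of $W$ in $T^r$.

Suppose that $\ev_x(b)\in G(L)$ for all $x\in\Sigma$. Then $b$ separates the points
above each $x$, so $(q,b):D\to S\times T$ is a closed immersion by Nakayama's lemma. The
corresponding map $h:S\to C$ sends the closed points, and hence all of $S$, into $W$.

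We pull \eqref{relation} back along $h$. By the condition on the fibres, the inverse
image of $|\Theta|$ meets each $S\times\Phi$ in codimension at least $n$. So by (c) the
cycle $h^*\Theta$ is defined and admissible, and $\partial h^*\Theta=h^*\partial\Theta$.
The subschemes $Z$ and $\Gamma_{f_i}$ are \'etale over $W$. Their pull--backs are
therefore their scheme--theoretic inverse images, namely
$D\cap(S\times\square^n)=q_*\Gamma_b$ and $\Gamma_{f_ih}$. Hence
$q_*[b]=\sum_i m_i[f_ih]$.
\end{proof}

\subsection{Arbitrary symbols}

\begin{prop}\label{transfer}
The map $q_*:CH^n(D,n)\to CH^n(S,n)$ takes symbolic classes to symbolic classes.
\end{prop}

\begin{proof}
Let $b\in(B^\times)^n$. For $I\subset\{1,\dots,n\}$ let $b_I$ be the tuple with
$i$--th entry $b_i$ for $i\in I$ and $1$ otherwise. For any $u\in(B^\times)^n$, writing
$b_i=(u_ib_i)/u_i$ and expanding gives
$$
[b]=\sum_I(-1)^{n-|I|}\,[ub_I].
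$$
It suffices to choose $u$ so that Lemma \ref{universal} applies to every $ub_I$.

The $A$--module $B^n$ is free. Let $V$ be the $k$--span of a basis. For each
$x\in\Sigma$ the map $\ev_x$ induces a linear isomorphism $V_L\cong(L^n)^r$. The
condition
$$
\ev_x(u)\in\bigcap_I\ \ev_x(b_I)^{-1}\cdot G(L)
$$
is open and nonempty on $V_L$, since the right side is a finite intersection of
translates of a dense open subset of the torus $T^r(L)$. So some $u\in V$ satisfies it
for all $x\in\Sigma$. The entries of this $u$ vanish at no closed point of $D$, so they
are units, and $u$ is as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need Noether normalization in the following form.

\begin{lem}\label{projection}
Let $k$ be infinite and $L\supset k$ algebraically closed. Let $X$ be a smooth
irreducible affine $k$--variety of dimension $d$, $U\subset X$ a dense open subset and
$\Sigma\subset X(L)$ a finite set. There is a finite flat $k$--morphism $p:X\to\A^d$
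such that for every $x\in\Sigma$:
\begin{enumerate}
\item[(i)] $p$ is \'etale at $x$;
\item[(ii)] if $y\in X(L)$, $y\ne x$ and $p(y)=p(x)$, then $p$ is \'etale at $y$ and
$y\in U(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $X$ as a closed subvariety of an affine space, and let $V$ be the space of
polynomials of degree at most two in the coordinates. We look for $p$ in $V^d$. It is
enough to show that each requirement holds on a nonempty open subset of $V^d_L$, so we
work over $L$.

The elements of $V^d$ are the linear projections for the closed embedding of $X$ given
by a basis of $V$. A general one is finite, because $d$ general linear forms have no
common zero on the part at infinity of the closure of $X$, which has dimension less than
$d$. It is then flat, since $X$ and $\A^d$ are smooth of pure dimension $d$.
Condition (i) says that the differential $d_xp$ is invertible, which is open and
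nonempty.

For $y\ne x$ the linear map
$$
V_L\longrightarrow L\oplus\mathfrak{m}_y/\mathfrak{m}_y^2,\qquad
v\longmapsto\bigl(v(y)-v(x),\,d_yv\bigr)
$$
is onto. To see this, fix an affine linear function $\ell$ with $\ell(x)=0$ and
$\ell(y)=1$, and take $v=\ell\ell'$ with $\ell'$ an arbitrary affine linear function.
Thus, for fixed $y$, the equation $p(y)=p(x)$ has codimension $d$ in $V_L^d$, and
together with $\det d_yp=0$ it has codimension $d+1$. Let $y\neq x$ vary, in the first case
over $X\setminus U$, which has dimension less than $d$, and in the second case over $X$.
In both cases the pairs $(y,p)$ form a set of dimension less than $\dim V^d$. So
the $p$ which violate (ii) lie in a proper closed subset.
\end{proof}

Now let $A$ be as in Theorem \ref{main}. Being regular, $A$ is a finite product of
domains. A tuple of units of one factor can be extended by $1$ on the others, so we may
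assume that $A$ is a domain.

We may also assume that $k$ is infinite. Indeed, if $k$ is finite, each residue field
$\kappa$ at a maximal ideal has positive transcendence degree, so
$\Omega^1_{\kappa/k}\neq0$. By the Chinese remainder theorem there is an $a\in A$ with
$da\ne0$ in every $\Omega^1_{\kappa/k}$. As $k$ is perfect, the image of $a$ in each
$\kappa$ is transcendental, and therefore $k(a)\subset A$. On a small enough smooth affine
model of $A$ the form $da$ vanishes nowhere, so $a$ is a smooth map from this model to
$\A^1$. Hence $A$ is essentially smooth over $k(a)$. Replacing $k$ by $k(a)$ changes
neither the cycle complex of $A$ nor $\rho$.

Let $S$, $L$ and $\Sigma$ be as in Section 2. By (b), any element of $CH^n(A,n)$ has the
form $j^*\alpha$, where $j:S\to X$ is a localization of a smooth irreducible affine
variety and $\alpha\in CH^n(X,n)$. By Corollary \ref{generic}, $\alpha$ is symbolic on a
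dense open $U\subset X$. Choose $p$ as in Lemma \ref{projection} and form the cartesian
square
$$
\begin{CD}
P @>{g}>> X\\
@V{q}VV @VV{p}V\\
S @>>{pj}> \A^d
\end{CD}
$$
All four maps are flat. The geometric fibre of the finite map $q$ over $x\in\Sigma$ is
$p^{-1}(p(x))$, which is \'etale by (i) and (ii). So $q$ is \'etale at all closed points of
$P$, hence everywhere. The section $(\mathrm{id},j)$ of $q$ is then open and closed, and
we can write $P=S\sqcup D$. The points of $D$ above $x$ are the $y\ne x$ with
$p(y)=p(x)$. By (ii), $g$ maps the closed points of $D$, and hence all of $D$, into $U$.
Now (a) gives $(pj)^*p_*\alpha=q_*g^*\alpha$, that is,
$$
j^*\alpha=(pj)^*p_*\alpha-(q|_D)_*(g|_D)^*\alpha .
$$
By (d) the class $p_*\alpha$ comes from $CH^n(k,n)$, so the first term on the right is
symbolic by Theorem \ref{fields}. The class $(g|_D)^*\alpha$ is symbolic because
$g(D)\subset U$. So the second term is symbolic by Proposition \ref{transfer} (it is
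zero if $D$ is empty). Thus $j^*\alpha$ lies in the image of $\rho$. \qed

\end{document}
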